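# Generic uniqueness for the relativistic Schrödinger equation from an arbitrary boundary patch

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of time-dependent vector and scalar potentials in the relativistic Schrödinger equation from the Dirichlet-to-Neumann map on an arbitrarily small part of the boundary, with zero initial data and no final data. The scalar potential lies in $H^s$ with $s$ large. For any smooth bounded domain and any measurement time, we show that a Baire generic pair of potentials is determined up to gauge, among all pairs, in the whole set allowed by finite speed of propagation. We assume no analyticity, no geometric control, and no knowledge of the potentials near the boundary or at early times. In convex domains the input and output patches may be disjoint, the generic condition is explicit, and the recovery is Hölder stable for almost every scalar potential.

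## 1. Introduction and statement of the main results

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain with smooth boundary $\Gamma$ and outer unit normal $\nu$. For an arbitrary $T>0$ put $Q=(0,T)\times\Omega$, $\Sigma=(0,T)\times\Gamma$ and $N=n+1$. We study the operator
$$\mathcal L=\mathcal L_{\mathcal A,q}=(\partial_t+A_0(t,x))^2-\sum_{j=1}^n(\partial_{x_j}+A_j(t,x))^2+q(t,x).$$
The vector potential $\mathcal A=(A_0,A')$ is regarded as a one-form. Fix an integer $s\ge7n+10$. The admissible pairs $(\mathcal A,q)$ form the Fréchet space
$$\mathcal P=C^\infty(\overline Q)^{n+1}\times H^s(Q).$$
The potentials are complex valued. All statements and proofs are unchanged if $q$ is real and $\mathcal A$ is real or purely imaginary.

Consider the IBVP
$$\mathcal Lu=F\ \text{ in }Q,\qquad u|_{t=0}=\partial_tu|_{t=0}=0,\qquad u|_\Sigma=f.\tag{1}$$
For $F\in L^2(Q)$ and $f\in H^1_0(\Sigma)$ it has a unique finite energy solution, and
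$$\|u\|_{H^1(Q)}+\|\partial_\nu u\|_{L^2(\Sigma)}\le C\big(\|F\|_{L^2(Q)}+\|f\|_{H^1(\Sigma)}\big),\tag{2}$$
see [LLT]. Let $\Gamma_{\rm in},\Gamma_{\rm out}\subset\Gamma$ be nonempty open sets, and let $\Sigma_{\rm in},\Sigma_{\rm out}$ be their products with $(0,T)$. Taking $F=0$, we define the input-output operator
$$\Lambda:H^1_0(\Sigma_{\rm in})\to L^2(\Sigma_{\rm out}),\qquad \Lambda f=(\partial_\nu+\nu\cdot A')u|_{\Sigma_{\rm out}}.$$
The corresponding operator norm is written $\|\cdot\|_*$. A subscript $j=1,2$ refers to the pair $(\mathcal A_j,q_j)$.

There are two obstructions to uniqueness. First, $\mathcal L_{\mathcal A-d\phi,q}=e^{\phi}\mathcal L_{\mathcal A,q}e^{-\phi}$, so $\Lambda$ does not change if $\phi|_\Sigma=0$. The local invariants are $d\mathcal A$ and $q$. Second, by finite speed of propagation, $\Lambda$ does not depend on the potentials outside the closure of
$$\mathcal D=\{(t,x)\in Q:\ \operatorname{dist}(x,\Gamma_{\rm in})<t<T-\operatorname{dist}(x,\Gamma_{\rm out})\},$$
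where distances are measured along paths in $\Omega$. Our main result recovers the invariants in all of $\mathcal D$.

**Theorem 1.** *There is a residual set $\mathcal G\subset\mathcal P$ with the following property. Let $\Gamma_{\rm in}=\Gamma_{\rm out}$ be any nonempty open subset of $\Gamma$. Let $(\mathcal A_2,q_2)\in\mathcal G$, and let $(\mathcal A_1,q_1)\in\mathcal P$ be arbitrary. If $\Lambda_1=\Lambda_2$, then*
$$d\mathcal A_1=d\mathcal A_2\quad\text{and}\quad q_1=q_2\qquad\text{in }\mathcal D.$$
*For each fixed $\mathcal A_2$ that is real analytic near $\overline Q$, the same holds for a residual set of $q_2\in H^s(Q)$.*

More can be said at points in direct view of the patches. Let $\mathcal V$ be the set of points of $Q$ that are joined by light rays to an earlier point of $\Sigma_{\rm in}$ and to a later point of $\Sigma_{\rm out}$. The two segments must lie in $Q$, except for these endpoints, and must meet $\Sigma$ transversally. If $\Omega$ is convex, then $\mathcal V=\mathcal D$.

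We call $q\in H^s(Q)$ *rough* if its Sobolev wave front set $\mathrm{WF}^{s+1/4}(q)$ contains every timelike covector over $Q$. We also use the Matérn field
$$\omega=(1-\Delta_{t,x})^{-p/2}\mathcal W,\qquad p=s+\tfrac N2+\tfrac1{16},$$
where $\mathcal W$ is real white noise on $\mathbb R^N$. Almost surely $\omega|_Q\in H^s(Q)$.

**Theorem 2.** *Let $\Gamma_{\rm in}$ and $\Gamma_{\rm out}$ be arbitrary, possibly disjoint, and let $(\mathcal A_j,q_j)\in\mathcal P$.*

*(a) If $q_2$ is rough and $\Lambda_1=\Lambda_2$, then $d\mathcal A_1=d\mathcal A_2$ and $q_1=q_2$ in $\mathcal V$.*

*(b) Fix any $q_0\in H^s(Q)$ and $\tau>0$. Almost surely, $q_2=q_0+\tau\omega$ has the following property. For every $\mathcal A_2$, every compact $K\subset\mathcal V$ and every bounded $\mathcal B\subset\mathcal P$ there is $C>0$ such that*
$$\|d\mathcal A_1-d\mathcal A_2\|_{L^\infty(K)}+\|q_1-q_2\|_{L^\infty(K)}\le C\|\Lambda_1-\Lambda_2\|_*^{\mu}$$
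*for all $(\mathcal A_1,q_1)\in\mathcal B$. The exponent $\mu>0$ depends only on $n$ and $s$.*

Adding a smooth function preserves roughness. Hence, by (a), one fixed and arbitrarily small rough perturbation of the medium makes every smooth pair identifiable in $\mathcal V$.

These are generic results. Only one of the two pairs is restricted, but we prove nothing when $q_1$ and $q_2$ are both smooth. The constant in (b) depends on $q_2$. In the shadowed set $\mathcal D\setminus\mathcal V$ we obtain only the Baire category statement of Theorem 1.

We now describe earlier work. For time-independent self-adjoint operators, the boundary control method and Tataru's theorem [Ta] give uniqueness from any patch; see [KKL]. Eskin [Es] treated coefficients analytic in time under a geometric control condition. For smooth time-dependent potentials the unique continuation used in these works fails [AB], even for real potentials [LLZ].

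Without analyticity, uniqueness from full data goes back to Stefanov [St] and Ramm and Sjöstrand [RS]. Salazar [Sa] included vector potentials. On a finite time interval, the results of [BA, FIKO, AFO] use the whole boundary and recover the coefficients in a subset of $\mathcal D$. For recent progress on time-dependent metrics see [ORS].

The partial data results of Kian [Ki] and of Krishnan and Vashisth [KV] use about half of the boundary, together with data at $t=0$ or $t=T$. With such data, Senapati [Se] proved log-log stability for $\mathcal A$ and log-log-log stability for $q$ in all of $Q$. The same moduli were recently obtained for systems [KKS]. Bellassoued and Ben Fraj [BF] allow an arbitrary output patch, with inputs on all of $\Sigma$ and with $q$ known near the boundary. We know of no earlier result that reaches all of $\mathcal D$ from an arbitrary patch without analyticity in time.

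Our proof uses the singularities of $q_2$ as mirrors inside $Q$. A beam scattered once at a point carries the integrals of the potentials along a broken light ray, multiplied by a Fourier component of $q$. That component is unknown for $q_1$. We eliminate it by comparing two broken rays with the same vertex and the same momentum transfer. This leaves the functional equation of a collision invariant, which homogeneity forces to be trivial.

Several ingredients have predecessors. Single scattering was used to recover singularities in [GU], and statistics of random potentials in [CHL]. Comparing broken rays with a common vertex is familiar in single-scattering tomography [FMS]. For nonlinear waves, interactions play the role of our mirrors [KLU, CLOP, FO]. The smoothing of $q$ in Section 2.3 is the symbol smoothing of paradifferential calculus [Tay].

## 2. Generic potentials and geometric optics solutions

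We write $X=(t,x)$ and $\langle\xi,X\rangle=\xi_0t-\xi'\cdot x$. A dot denotes the Euclidean pairing, and $\|\cdot\|$ is the $L^2$ norm. The sets of future pointing null and timelike vectors are $\mathcal N$ and $\mathcal T$. Potentials are extended to compactly supported functions on $\mathbb R^N$ by a fixed extension operator. The transpose of $\mathcal L$ is $\mathcal L^t=\mathcal L_{-\mathcal A,q}$.

For small $h>0$, let $S$ be the class of $h$-dependent functions satisfying $|\partial^\gamma a|\le C_\gamma h^{-|\gamma|/4}$ for all $\gamma$. For $a(X,\zeta)\in S$ put
$$\operatorname{Op}(a)q(X')=(2\pi h)^{-N}\iint e^{i\langle\zeta,X-X'\rangle/h}a(X,\zeta)q(X)\,dX\,d\zeta .$$
By Plancherel's theorem,
$$\|\operatorname{Op}(a)q\|^2=(2\pi h)^{-N}\int\Big|\int e^{i\langle\zeta,X\rangle/h}a(X,\zeta)q(X)\,dX\Big|^2d\zeta.\tag{3}$$
We use the following standard facts [Zw, Chapter 4]. They hold uniformly on bounded subsets of $S$.

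- $\operatorname{Op}(a)$ is bounded on $L^2$.
- $\operatorname{Op}(a)\operatorname{Op}(b)=\operatorname{Op}(ab+h^{1/2}c)+O(h^\infty)$, where $c\in S$ is supported in $\operatorname{supp}a\cap\operatorname{supp}b$.
- Let $\chi_0\in C_c^\infty$, and let $|a|$ be bounded below near $\operatorname{supp}\chi_0$. Then $\operatorname{Op}(b)\operatorname{Op}(a)=\operatorname{Op}(\chi_0)+O(h^\infty)$ for some $b\in\chi_0/a+h^{1/2}S$ supported in $\operatorname{supp}\chi_0$.

In particular, if $a$ is supported in a fixed compact set on which $\zeta\ne0$, then
$$\|\operatorname{Op}(a)q\|\le C_mh^m\|q\|_{H^m},\qquad m\ge0.\tag{4}$$

### 2.1 Rough potentials

Fix $\chi\in C_c^\infty(B(0,1))$ with $\chi=1$ on $B(0,1/2)$. For $\rho=(X_0,\zeta_0)$ put
$$\chi_{\rho,r}(X,\zeta)=\chi\Big(\frac{X-X_0}r\Big)\chi\Big(\frac{\zeta-\zeta_0}r\Big).$$
Suppose that $\|\operatorname{Op}(\chi_{\rho,r})q\|=O(h^{s+1/2})$ for some fixed $r$ and some $\rho\in Q\times\mathcal T$. Summing (3) over a geometric sequence of values of $h$ shows that $q$ is microlocally $H^{s+1/4}$ at a timelike covector over $X_0$. So $q$ is not rough.

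Let $\kappa=1/(8N)$. We call $q$ *uniformly rough* if, for every compact $K\subset Q\times\mathcal T$ and all sufficiently small $h$,
$$\|\operatorname{Op}(\chi_{\rho,h^\kappa})q\|\ge h^{s+1/4}\qquad\text{for all }\rho\in K.\tag{5}$$

**Lemma 1.** *The rough potentials form a residual subset of $H^s(Q)$. For every $q_0\in H^s(Q)$ and $\tau>0$, the potential $q_0+\tau\omega$ is almost surely uniformly rough.*

**Proof.** If $q$ is not rough, there are rational $\rho$ and $r$, with $\zeta_0$ timelike and $\chi_{\rho,r}$ supported over $Q$, and an integer $m$ such that
$$\|\operatorname{Op}(\chi_{\rho,r})q\|\le mh^{s+1/4}\qquad(0<h\le1).$$
This condition defines a closed, convex and symmetric subset of $H^s(Q)$. If that set had an interior point, we would have $\|\operatorname{Op}(\chi_{\rho,r})q\|\le Ch^{s+1/4}\|q\|_{H^s}$ for all $q$. This fails for $q=\cos(\langle\zeta_0,X\rangle/h)$. The first assertion follows.

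For the second, let $r=h^\kappa$ and $R=\tau\operatorname{Op}(\chi_{\rho,r})(1-\Delta)^{-p/2}$. By (4), $\|R\|^2\le\lambda:=Ch^{2p}$. Computing the kernel of $R$ on the Fourier side gives
$$\|R\|_{HS}^2\ge c\,(r/h)^N\,r^N\,h^{2p}=c\,h^{2s+3/8}.$$
The covariance of the Gaussian vector $R\mathcal W$ therefore has eigenvalues $\lambda_i\le\lambda$ with $\sum\lambda_i\ge ch^{2s+3/8}$. For every deterministic vector $a$,
$$\mathbb E\,e^{-\|a+R\mathcal W\|^2/\lambda}\le\prod_i(1+2\lambda_i/\lambda)^{-1/2}\le e^{-\sum\lambda_i/(2\lambda)}.$$
Markov's inequality gives, for small $h$ and uniformly in $\rho\in K$,
$$\mathbb P\big(\|\operatorname{Op}(\chi_{\rho,r})(q_0+\tau\omega)\|\le2h^{s+1/4}\big)\le\exp(-ch^{1/4-N}).$$
On $K\times[2^{-j-1},2^{-j}]$, the left side of (5) is Lipschitz in $(\rho,h)$ with constant $2^{Cj}\|q\|_{L^2(Q)}$. It thus suffices to control it on a net of $2^{C'j}$ points. The Borel–Cantelli lemma and an exhaustion by compact sets $K$ finish the proof. $\square$

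### 2.2 Unique continuation

We say that a pair $(\mathcal A,q)$ has property (UC) if the following holds.

> **(UC)** Let $\psi$ be smooth and real near $X_1\in\mathbb R^N$, with $|\partial_t\psi|<|\nabla_x\psi|$ at $X_1$. Let $w$ be an $H^1$ solution of $\mathcal Lw=0$ or of $\mathcal L^tw=0$ near $X_1$. If $w$ vanishes outside $\overline Q$ and on $\{\psi<\psi(X_1)\}$, then $w=0$ near $X_1$.

Since $w$ vanishes outside $\overline Q$, the extension of the potentials plays no role here. By Holmgren's theorem [Hö, Theorem 8.6.5], pairs that are analytic near $\overline Q$ have property (UC).

**Lemma 2.** *Property (UC) holds on a residual subset of $\mathcal P$. For fixed analytic $\mathcal A$, it holds for a residual set of $q$.*

**Proof.** Take rational balls $B'\Subset B$, an integer $m$, and a rational polynomial $\psi$ with $|\partial_t\psi|<|\nabla_x\psi|$ on $\overline B$. Let $\mathcal F$ be the set of pairs for which $\mathcal Lw=0$ or $\mathcal L^tw=0$ has a solution in $B$ that vanishes outside $\overline Q$ and satisfies
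$$\|w\|_{H^1(B)}\le m,\qquad w=0\ \text{ on }\{\psi<0\}\setminus B',\qquad\|w\|_{L^2(B\cap\{\psi<0\})}\ge1.$$
By Rellich's theorem, $\mathcal F$ is closed. A pair in $\mathcal F$ violates (UC) at a minimum point of $\psi$ on $\operatorname{supp}w\cap\overline{B'}$. Hence $\mathcal F$ contains no analytic pair. Polynomials are dense, so $\mathcal F$ is nowhere dense. The same is true of its slice at a fixed analytic $\mathcal A$.

Now suppose that (UC) fails at $X_1$ for a function $\psi_0$ with $\psi_0(X_1)=0$. Choose small rational balls $B'\Subset B$ containing $X_1$, and choose $0<\delta<\operatorname{dist}(X_1,\partial B')^2$. Let $\psi$ be a rational polynomial close in $C^1(\overline B)$ to $\psi_0+|X-X_1|^2-\delta$. Then $\psi(X_1)<0$, and $\psi_0<0$ on $(B\setminus B')\cap\{\psi<0\}$. After rescaling $w$, we see that the pair lies in one of the countably many sets $\mathcal F$. $\square$

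### 2.3 Construction of geometric optics solutions

Let $GF$ be the solution of (1) with $f=0$. Let $G^tF$ be the analogous solution for $\mathcal L^t$, with zero data at $t=T$. We treat two kinds of measurements together. In both, $f\in C_c^\infty(\mathcal O_-)$ and $g\in C_c^\infty(\mathcal O_+)$.

- *Boundary case.* The sets $\mathcal O_\pm$ are open in $\Sigma$. The function $u$ solves (1) with $F=0$. The function $v$ solves $\mathcal L^tv=0$ with $v|_\Sigma=g$ and zero final data. We put $\mathfrak m(w)=-\int_\Sigma g\,(\partial_\nu+\nu\cdot A')w$.
- *Interior case.* The set $\mathcal O_-=\mathcal O_+$ is open in $Q$, and the two pairs of potentials coincide on it. We put $u=Gf$, $v=G^tg$ and $\mathfrak m(w)=\int_Qgw$.

The measurement is $\mathcal M(f,g)=\mathfrak m(u)$. In both cases Green's formula gives
$$\mathfrak m(GF)=\int_QFv.\tag{6}$$

**The broken ray.** Suppose that a segment with direction $\xi_*\in\mathcal N$ leads from $Y\in\mathcal O_-$ to $X_*\in Q$. Suppose that a segment with direction $\eta_*\in\mathcal N$, not parallel to $\xi_*$, leads from $X_*$ to $Z\in\mathcal O_+$. The segments lie in $Q$, except that in the boundary case they meet $\Sigma$ transversally at $Y$ and $Z$. Let $\mathcal S_-\ni Y$ and $\mathcal S_+\ni Z$ be small pieces of $\Sigma$ in the boundary case, and of hyperplanes $t=\text{const}$ in the interior case.

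The functions
$$l_-(X)=\langle\xi_*,X-X_*\rangle,\qquad l_+(X)=\langle\eta_*,X-X_*\rangle$$
are nondecreasing along future causal curves. Prolong the incoming segment past $X_*$ until $l_+=2\delta$, and the outgoing segment backwards until $l_-=-2\delta$. Here $\delta>0$ is so small that the added pieces lie in $Q$.

Choose $\chi_\pm\in C_c^\infty(\mathcal S_\pm)$ equal to $1$ near $Y$ and $Z$, respectively. Choose neighbourhoods $\Xi_-\ni\xi_*$ and $\Xi_+\ni\eta_*$ in $\mathcal N$. The rays through $\operatorname{supp}\chi_\pm$ with directions in $\Xi_\pm$ form tubes around the prolonged segments. We take the tubes so thin that they meet only near $X_*$, and that
$$|l_-|<\delta\ \text{ on the incoming tube},\qquad|l_+|<\delta\ \text{ on the outgoing tube}.\tag{7}$$

**Smoothing the potential.** Put $k=s-n$, so that $H^s\subset C^k$. Let $q^\flat$ be the mollification of $q$ at scale $h^{1/4}$, using a compactly supported kernel whose moments of orders $1,\dots,k$ vanish. Put $q^\sharp=q-q^\flat$. Then
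$$|\partial^\gamma q^\flat|\le C_\gamma h^{-(|\gamma|-k)_+/4}\ \text{ for all }\gamma,\qquad|\partial^\gamma q^\sharp|\le Ch^{(k-|\gamma|)/4}\ \text{ for }|\gamma|\le k.\tag{8}$$

**The amplitudes.** Let $\mathcal L^\flat=\mathcal L_{\mathcal A,q^\flat}$. For $\xi\in\Xi_-$ we have
$$e^{-i\langle\xi,X\rangle/h}\mathcal L^\flat e^{i\langle\xi,X\rangle/h}=\frac{2i}h\,\xi\cdot(\nabla+\mathcal A)+\mathcal L^\flat.$$
In the incoming tube we solve
$$\xi\cdot(\nabla+\mathcal A)a_0=0,\qquad2i\,\xi\cdot(\nabla+\mathcal A)a_l=-\mathcal L^\flat a_{l-1}\quad(1\le l\le4k),$$
with $a_0=\chi_-$ and $a_l=0$ on $\mathcal S_-$. The function $a_0$ is smooth and independent of $h$. By (8) and induction,
$$|\partial^\gamma_{X,\xi}a_l|\le C_\gamma h^{-(|\gamma|+2l-2-k)_+/4},\qquad l\ge1.\tag{9}$$

Let $\vartheta$ be smooth, equal to $1$ on $(-\infty,\delta]$ and to $0$ on $[2\delta,\infty)$. Put
$$a=\vartheta(l_+)\sum_{l=0}^{4k}h^la_l,\qquad U=e^{i\langle\xi,X\rangle/h}a.$$
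In the boundary case we set $f=U|_\Sigma$. In the interior case we multiply $a$ by a further cutoff in $t$, which rises from $0$ to $1$ near $Y$. We then let $f$ be the term of $\mathcal L^\flat U$ in which this cutoff is differentiated.

In both cases $f$ is the same for the two pairs of potentials when $h$ is small. The solution with input $f$ is
$$u=U-G(q^\sharp U+E+R).\tag{10}$$
Here $E$ collects the derivatives of $\vartheta$ and is supported in $\{l_+\ge\delta\}$. The term $R$ comes from $h^{4k}\mathcal L^\flat a_{4k}$, so $R=O(h^{2k})$ by (9).

We repeat the construction backwards in time for $\mathcal L^t$, with $\eta\in\Xi_+$ and the cutoff $\vartheta(-l_-)$. This gives $V=e^{i\langle\eta,X\rangle/h}b$, a function $g$ common to both pairs, and
$$v=V-G^t(q^\sharp V+E'+R'),\qquad\operatorname{supp}E'\subset\{l_-\le-\delta\},\qquad R'=O(h^{2k}).\tag{11}$$
By (9), the derivatives of $a$ and $b$ up to order $k$ are bounded. The product $c(X,\xi,\eta)=ab$ belongs to $S$ and is compactly supported in $X\in Q$.

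**The first two terms of $c$.** Let $W$ be a small ball around $X_*$. Shrink $\Xi_\pm$ so that all rays through $W$ with these directions meet $\mathcal S_\pm$ in the interior of $\{\chi_\pm=1\}$. Let $I\mathcal A(X,\xi)$ be the integral of $\mathcal A$ along the ray from $\mathcal S_-$ to $X$. Let $J\mathcal A(X,\eta)$ be its integral along the ray from $X$ to $\mathcal S_+$. Both are homogeneous of degree $0$ in the direction, and
$$\xi\cdot\nabla I\mathcal A=\xi\cdot\mathcal A,\qquad\eta\cdot\nabla J\mathcal A=-\eta\cdot\mathcal A.\tag{12}$$
On $W\times\Xi_-\times\Xi_+$, the transport equations and (8), (9) give
$$c=c^0\big(1+h\alpha(X,\xi)+h\beta(X,\eta)\big)+O(h^2),\qquad c^0=e^{-I\mathcal A-J\mathcal A}.\tag{13}$$
Moreover, $(c-c^0)/h$ and its first derivatives are bounded in $S$. The function $\alpha$ vanishes on $\mathcal S_-$ and solves
$$\xi\cdot\nabla\alpha=\tfrac i2\big(q+\mathcal L_{\mathcal A-d(I\mathcal A),\,0}\,1\big),\tag{14}$$
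and $\beta$ is defined analogously. Both are independent of $h$, bounded in $C^k$, and homogeneous of degree $-1$ in the direction.

**Lemma 3 (Single scattering).** *Uniformly for $(\xi,\eta)\in\Xi_-\times\Xi_+$ and for potentials in a bounded subset of $\mathcal P$,*
$$\mathcal M(f,g)=-\int e^{i\langle\xi+\eta,X\rangle/h}\,c(X,\xi,\eta)\,q(X)\,dX+O(h^{5k/4}).$$

**Proof.** The function $U$ vanishes near $\operatorname{supp}g$, so $\mathfrak m(U)=0$. By (7) and finite speed of propagation, $v$ vanishes on $\operatorname{supp}E$, and $G^tE'$ vanishes on $\operatorname{supp}U$. Also $\|v\|\le Ch^{-1}$ by (2). Hence (6), (10) and (11) give
$$\mathcal M(f,g)=-\int q^\sharp UV+\int q^\sharp U\,w+O(h^{2k-1}),\qquad w=G^t(q^\sharp V).$$
In the first integral we may replace $q^\sharp$ by $q$. Indeed $q^\flat c\in S$ and $\xi+\eta\ne0$, so integration by parts gives $\int q^\flat UV=O(h^\infty)$.

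For the second integral, put $D=\partial_t-i\eta_0/h$. This operator preserves the zero boundary and final conditions. Its iterated commutators with $\mathcal L^t$, up to order $k$, are first order operators whose coefficients are bounded independently of $h$. By (8), $\|D^l(q^\sharp V)\|\le Ch^{(k-l)/4}$ for $l\le k$. The energy estimate and induction on $l$ therefore give
$$\|D^lw\|_{H^1(Q)}\le Ch^{(k-l)/4},\qquad0\le l\le k.$$
Now write
$$q^\sharp Uw=e^{i(\xi_0+\eta_0)t/h}\,\big(e^{-i\xi_0t/h}q^\sharp U\big)\,\big(e^{-i\eta_0t/h}w\big),$$
and integrate by parts $k$ times in $t$. No boundary terms appear, since $U$ vanishes near $t=0$ and $t=T$. As $\xi_0+\eta_0$ is bounded below, we obtain
$$\Big|\int q^\sharp Uw\Big|\le Ch^k\sum_{l=0}^kh^{l/4}\,h^{(k-l)/4}\le Ch^{5k/4}.\qquad\square$$

## 3. Proof of the main theorems

The plan is as follows. Lemma 4 eliminates $q_1$ from the formula of Lemma 3, and Lemma 5 solves the resulting functional equation. We apply both lemmas to the leading term of (13) to recover $d\mathcal A$, and then to the next term to recover $q$. This proves Theorem 2. Unique continuation then carries the argument along polygonal paths and gives Theorem 1.

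Until Section 3.3 we keep the setting of Section 2.3, and we assume that
$$|\mathcal M_1(f,g)-\mathcal M_2(f,g)|\le\epsilon\|f\|_{H^1}\|g\|_{L^2}.$$
We treat two situations at once.

- **(A)** $\epsilon=0$ and $q_2$ is rough. Both the boundary case and the interior case are allowed.
- **(B)** We are in the boundary case, $q_2$ is uniformly rough, $\epsilon>0$ is small, and $(\mathcal A_1,q_1)$ ranges over a bounded set $\mathcal B$.

We write $F\approx0$ to mean $F=0$ in (A), and $|F|\le C\epsilon^\mu$ in (B), for some $\mu>0$ depending only on $n$ and $s$. These relations hold near $(X_*,\xi_*,\eta_*)$, on neighbourhoods that may shrink finitely many times, uniformly over $\mathcal B$. By interpolation, if $F\approx0$ and $F$ is bounded in $C^{l+1}$, then its derivatives up to order $l$ are also $\approx0$.

**Lemma 4 (Comparison of broken rays).** *In (A) let $h$ range over all small values. In (B) let $h=\epsilon^{\mu_0}$, where $0<\mu_0\le1/(2s)$ depends only on $n$ and $s$. Suppose that on $W\times\Xi_-\times\Xi_+$*
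$$c_2/c_1=\sigma+h^me,\qquad m\in\{0,1\},$$
*where $\sigma$ is a bounded constant. Assume that $e$ and its first derivatives are bounded in $S$, and that $e=e_*+O(h^{1/2})$ with $e_*$ independent of $h$. Then*
$$e_*(X,\xi,\eta)-e_*(X,\tilde\xi,\tilde\eta)\approx0\qquad\text{whenever }\xi+\eta=\tilde\xi+\tilde\eta.$$

**Proof.** Fix the point $X=X_0$ and the two decompositions of $\zeta_0=\xi+\eta\in\mathcal T$. Let $\Delta$ be the modulus of the difference in question, and put $\rho=(X_0,\zeta_0)$. For $\zeta$ near $\zeta_0$ define the null vectors
$$\xi(\zeta)=\frac{\langle\zeta,\zeta\rangle}{2\langle\zeta,\xi\rangle}\,\xi,\qquad\eta(\zeta)=\zeta-\xi(\zeta).$$
Substituting them turns $c_j$ and $e$ into symbols in $(X,\zeta)$. The second decomposition gives symbols $\tilde c_j$ and $\tilde e$ in the same way.

Choose $r_0>0$, independent of $\rho$, so that all these symbols are defined and the hypothesis holds on $B(X_0,3r_0)\times B(\zeta_0,3r_0)$. Multiply $c_j$ and $\tilde c_j$ by a cutoff in $\zeta$ that is supported in $B(\zeta_0,3r_0)$ and equals $1$ on $B(\zeta_0,2r_0)$.

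In the boundary case $\|f\|_{H^1}\|g\|_{L^2}\le Ch^{-1}$. The condition $s\ge7n+10$ says exactly that $5k/4-N/2\ge s+2$. Hence Lemma 3 and (3) yield
$$\|\operatorname{Op}(c_1)q_1-\operatorname{Op}(c_2)q_2\|\le Ch^{-N/2}(h^{5k/4}+\epsilon h^{-1})\le Ch^{s+2},$$
where we used $\epsilon\le h^{2s}$. We rewrite this as
$$\operatorname{Op}(c_1)(q_1-\sigma q_2)=\operatorname{Op}(c_2-\sigma c_1)q_2+O(h^{s+2}).$$

Let $\chi_0=\chi_{\rho,r_0}$. Near its support, $|c_1|$ is bounded below and $c_2-\sigma c_1=h^mc_1e$. Apply an operator $\operatorname{Op}(b)$ with $\operatorname{Op}(b)\operatorname{Op}(c_1)=\operatorname{Op}(\chi_0)+O(h^\infty)$. The composition formula and (4) give
$$\operatorname{Op}(\chi_0)(q_1-\sigma q_2)=h^m\operatorname{Op}(\chi_0e)q_2+O(h^{m+s+1/2}).$$
The same identity holds with $\tilde e$ in place of $e$, and its left side is unchanged. Subtracting the two identities, we find
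$$\|\operatorname{Op}(\chi_0(e-\tilde e))q_2\|\le Ch^{s+1/2}.\tag{15}$$

Let $h^{1/4}\le r\le r_0/2$, and suppose that $\Delta>C_1r$ for a large constant $C_1$. Since $e-\tilde e$ is uniformly Lipschitz, $|e-\tilde e|\ge r$ on $\operatorname{supp}\chi_{\rho,r}$. Its first derivatives are bounded in $S$ and $r\ge h^{1/4}$, so the symbol $r\chi_{\rho,r}/(e-\tilde e)$ is bounded in $S$. Applying its quantization to (15) and using (4) again, we obtain
$$r\,\|\operatorname{Op}(\chi_{\rho,r})q_2\|\le Ch^{s+1/2}.\tag{16}$$

In (A), if $\Delta>0$, we fix a small $r$ and let $h\to0$. Then (16) contradicts the roughness of $q_2$. In (B) we take $r=h^\kappa$. Since $\kappa<1/4$, (16) contradicts (5) for small $\epsilon$. Thus $\Delta\le C_1\epsilon^{\kappa\mu_0}$. $\square$

**Lemma 5 (Collision invariants).** *Let $\Phi(X,\xi)$ and $\Psi(X,\eta)$ be bounded in $C^2$ and homogeneous of degree $-m$ in $\xi$ and $\eta$, where $m\in\{0,1\}$. Suppose that*
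$$\Phi(X,\xi)+\Psi(X,\eta)-\Phi(X,\tilde\xi)-\Psi(X,\tilde\eta)\approx0\qquad\text{whenever }\xi+\eta=\tilde\xi+\tilde\eta.$$
*Then the differentials along $\mathcal N$ satisfy $d_\xi\Phi\approx0$ and $d_\eta\Psi\approx0$. If $m=1$, then also $\Phi\approx0$ and $\Psi\approx0$.*

**Proof.** Orthogonality here refers to $\langle\cdot,\cdot\rangle$, so the tangent space of $\mathcal N$ at $\xi$ is $\xi^\perp$. The cones $\mathcal N$ and $(\xi+\eta)-\mathcal N$ meet transversally at $\xi$. Their intersection has tangent space $\xi^\perp\cap\eta^\perp$. Differentiating along this intersection, which interpolation permits, gives
$$d_\xi\Phi(X,\xi)w-d_\eta\Psi(X,\eta)w\approx0\qquad\text{for }w\in\xi^\perp\cap\eta^\perp,\ |w|\le1.$$
Replace $\xi$ by $\lambda\xi$, with a fixed $\lambda\ne1$ close to $1$. The first term is multiplied by $\lambda^{-m-1}\neq1$, and the second is unchanged. Hence $d_\xi\Phi(X,\xi)w\approx0$.

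Now take two fixed nonparallel vectors $\eta^1,\eta^2\in\Xi_+$. The plane spanned by $\xi$ and $\eta^1$ contains only two null lines, so it does not contain $\eta^2$. Therefore $\xi^\perp\cap(\eta^1)^\perp$ and $\xi^\perp\cap(\eta^2)^\perp$ are distinct hyperplanes of $\xi^\perp$, and together they span it. This gives $d_\xi\Phi\approx0$. If $m=1$, Euler's identity gives $\Phi\approx0$. The proof for $\Psi$ is symmetric. $\square$

### 3.1 Stability estimate for the vector potential

From now on $\mathcal A=\mathcal A_1-\mathcal A_2$.

**Lemma 6.** *Let $\phi=I\mathcal A(\cdot,\xi_*)$. Then $\mathcal A-d\phi\approx0$ near $X_*$. Moreover, $c_2^0/c_1^0-\sigma\approx0$, where $\sigma$ is the value of $c_2^0/c_1^0$ at $(X_*,\xi_*,\eta_*)$.*

**Proof.** By (13), Lemma 4 applies with $m=0$, with the constant there equal to zero, and with
$$e_*=c_2^0/c_1^0=e^{I\mathcal A+J\mathcal A}.$$
Shrink the neighbourhoods so that the exponent varies by less than $1$. We may then take logarithms in the conclusion of Lemma 4. Lemma 5, with $\Phi=I\mathcal A$ and $\Psi=J\mathcal A$, gives
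$$I\mathcal A(X,\xi)-\phi(X)\approx0,\qquad J\mathcal A(X,\eta)-\phi_+(X)\approx0,$$
where $\phi_+=J\mathcal A(\cdot,\eta_*)$. Differentiating in $X$ and using (12), we get
$$\xi\cdot(\mathcal A-d\phi)\approx0,\qquad\eta\cdot(\mathcal A+d\phi_+)\approx0.$$
Each of the sets $\Xi_\pm$ spans $\mathbb R^N$. Hence $\mathcal A-d\phi\approx0$ and $\mathcal A+d\phi_+\approx0$. It follows that $d(\phi+\phi_+)\approx0$, which gives the second assertion. $\square$

In particular, $d\mathcal A_1-d\mathcal A_2\approx0$ near $X_*$.

### 3.2 Stability estimate for the scalar potential

**Lemma 7.** *We have $q_1-q_2\approx0$ near $X_*$.*

**Proof.** In (B), use Lemma 6 to choose $\mu_0$ so small that $|c_2^0/c_1^0-\sigma|\le h^2$ for $h=\epsilon^{\mu_0}$. The quotient is bounded in $C^\infty$, so interpolation gives
$$\|c_2^0/c_1^0-\sigma\|_{C^l}\le C_lh^{3/2}\qquad\text{for every }l.$$
In (A) the left side is zero. By (13), Lemma 4 therefore applies with $m=1$ and
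$$e_*=\sigma\big[(\alpha_2-\alpha_1)(X,\xi)+(\beta_2-\beta_1)(X,\eta)\big].$$
Since $|\sigma|$ is bounded below, Lemma 5 gives $\alpha_2-\alpha_1\approx0$. Its first derivatives are then $\approx0$ as well.

Subtract the two equations (14) at $\xi=\xi_*$. The one-forms $\mathcal A_j-d(I\mathcal A_j)$, $j=1,2$, differ by $\mathcal A-d\phi$. By Lemma 6, this difference and its first derivatives are $\approx0$. The remaining term is $\frac i2(q_2-q_1)$, which is therefore $\approx0$. $\square$

**Proof of Theorem 2.** Take $\mathcal O_-=\Sigma_{\rm in}$ and $\mathcal O_+=\Sigma_{\rm out}$. Every $X_*\in\mathcal V$ is the vertex of a broken ray as in Section 2.3. If its two segments happen to be parallel, we perturb the outgoing direction. Part (a) is then situation (A) of Lemmas 6 and 7.

For (b), Lemma 1 shows that $q_2$ is almost surely uniformly rough. If $\|\Lambda_1-\Lambda_2\|_*$ is small, we apply Lemmas 6 and 7 in situation (B), with any small $\epsilon>\|\Lambda_1-\Lambda_2\|_*$. Covering $K$ by finitely many neighbourhoods gives the estimate. If $\|\Lambda_1-\Lambda_2\|_*$ is not small, the estimate follows from the boundedness of $\mathcal B$. $\square$

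### 3.3 Uniqueness in the optimal set

Let $\mathcal G$ be the set of pairs that have property (UC) and a rough scalar potential. By Lemmas 1 and 2, $\mathcal G$ is residual, and so is its slice at each analytic vector potential.

**Proof of Theorem 1.** Let $(t_0,x_0)\in\mathcal D$. Choose a polygonal path $y_0,y_1,\dots,y_M=x_0$ of length less than $\min(t_0,T-t_0)$. We may assume that it leaves $y_0\in\Gamma_{\rm in}$ transversally and afterwards stays in $\Omega$. Let $L_i$ be the length of the part from $y_i$ to $x_0$. Choose $\delta_0>\delta_1>\dots>\delta_M>0$ with $L_0+\delta_0<\min(t_0,T-t_0)$, and put
$$I_i=\{t:|t-t_0|<L_i+\delta_i\},\qquad\mathcal O_0=I_0\times\Gamma_{\rm in}.$$

We construct balls $B_i\subset\Omega$ around $y_i$, for $i\ge1$, and set $\mathcal O_i=I_i\times B_i$. We prove by induction that, after a gauge transformation of $\mathcal A_1$,
$$\mathcal M_1=\mathcal M_2\ \text{ for }f,g\in C_c^\infty(\mathcal O_i),\qquad\text{and, if }i\ge1,\quad(\mathcal A_1,q_1)=(\mathcal A_2,q_2)\ \text{ on }\mathcal O_i.\tag{17}$$
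The case $i=0$ is the hypothesis. The case $i=M$ proves the theorem, because gauge transformations do not change $d\mathcal A_1$ or $q_1$.

Assume (17) for some $i<M$. Write $y_{i+1}=y_i+\ell\theta$ with $|\theta|=1$, and use coordinates $x=y_i+z\theta+x^\perp$ with $x^\perp\cdot\theta=0$. Fix $\delta'\in(\delta_{i+1},\delta_i)$ and consider the trapezoid
$$K=\{(t,y_i+z\theta):\ 0\le z\le\ell,\ |t-t_0|\le L_i-z+\delta'\}.$$

*Step 1: the potentials agree near $K$.* Every point of $Q$ near $K$ is the vertex of a broken ray from $\mathcal O_i$ to $\mathcal O_i$, with directions $\xi_*=(1,\theta)$ and $\eta_*=(1,-\theta)$. Let $\phi(X)$ be the integral of $\mathcal A$ along the incoming segment. For $i\ge1$ this does not depend on the starting point, since $\mathcal A=0$ on the convex set $\mathcal O_i$. The function $\phi$ is smooth near $K$, up to the boundary, and it vanishes on $\mathcal O_i$.

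Lemmas 6 and 7 in situation (A) give $\mathcal A=d\phi$ and $q_1=q_2$ near $K$. Multiply $\phi$ by a cutoff equal to $1$ near $K$, and replace $\mathcal A_1$ by $\mathcal A_1-d\phi$. This preserves (17). The two pairs now agree on $\mathcal U\cap\overline Q$ for a neighbourhood $\mathcal U$ of $K$ in $\mathbb R^N$. We take $\mathcal U\subset Q$ if $i\ge1$, and $\mathcal U\cap\partial Q\subset\mathcal O_0$ if $i=0$.

*Step 2: continuation along $K$.* Let $w$ be a finite energy solution of $\mathcal L_2w=0$ or $\mathcal L_2^tw=0$ in $\mathcal U\cap Q$. Suppose that $w=0$ on $\mathcal U\cap\mathcal O_i$. For $i=0$ we mean that its Cauchy data vanish there. In that case we extend $w$ by zero to an $H^1$ solution in $\mathcal U$.

For $t_1\in\overline{I_{i+1}}$ put
$$\psi=z+(1-\gamma)\sqrt{(t-t_1)^2+\gamma^2}+\lambda|x^\perp|^2,\qquad\mathcal R=\{z\ge-\gamma,\ \psi\le\ell+\gamma\}.$$
On $\mathcal R$ we have $|t-t_1|\le(\ell+\gamma-z)/(1-\gamma)$. Choose $\gamma>0$ small and then $\lambda$ large. Since $\delta_{i+1}<\delta'$, the compact set $\mathcal R$ lies in $\mathcal U$. Its face $z=-\gamma$ lies in $\mathcal O_i$ if $i\ge1$, and outside $\overline Q$ if $i=0$. So $w$ vanishes near that face.

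If $\operatorname{supp}w$ met $\mathcal R$, then $\psi$ would attain its minimum over $\mathcal R\cap\operatorname{supp}w$ at a point with $z>-\gamma$. Since $|\partial_t\psi|<1\le|\nabla_x\psi|$, this would contradict (UC). Hence $w=0$ on $\mathcal R$, whose interior contains $(t_1,y_{i+1})$. By compactness there is a ball $B_{i+1}$, independent of $w$, such that $\mathcal O_{i+1}\subset\mathcal U\cap Q$ and $w=0$ on $\mathcal O_{i+1}$.

*Step 3: moving the measurements.* Let $u_j$ be the solutions with input $f\in C_c^\infty(\mathcal O_i)$. By (17) and Step 1, Step 2 applies to $u_1-u_2$. Thus $u_1=u_2$ on $\mathcal O_{i+1}$.

Let $g\in C_c^\infty(\mathcal O_{i+1})$. Green's formula gives
$$\int_Qu_j\,g=\int_Qf\,G_j^tg\quad(i\ge1),\qquad\int_Qu_j\,g=-\int_\Sigma f\,\partial_\nu G_j^tg\quad(i=0).$$
The left sides do not depend on $j$, and $f$ is arbitrary. So $w=G_1^tg-G_2^tg$ vanishes on $\mathcal O_i$, in the sense of Cauchy data if $i=0$. It also solves $\mathcal L_2^tw=0$ in $\mathcal U\cap Q$. By Step 2, $w=0$ on $\mathcal O_{i+1}$. This is (17) for $i+1$, and the proof is complete. $\square$
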